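\documentclass{amsart}

\usepackage[hmargin=3cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Ex{{\mathbb E}}
\newcommand\LL{{\mathcal L}}
\newcommand\NN{{\mathcal N}}
\newcommand\OO{{\mathcal O}}
\newcommand\PP{{\mathcal P}}
\newcommand\TT{{\mathcal T}}
\newcommand\DD{{\mathsf D}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\newcommand\step[1]{\medskip\noindent{\it #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Convergence of the logarithmic Hessian for the Landau equation]{Uniform convergence of the logarithmic Hessian and eventual log-concavity for the homogeneous Landau equation with hard potentials}
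\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 35B40, 82C40, 60H30}
\keywords{Landau equation; hard potentials; spectral gap; log-concavity; time reversal}

\begin{document}

\begin{abstract}
We consider the spatially homogeneous Landau equation with hard potentials, starting from any probability measure with normalised momentum and energy. We prove that $\nabla^2\log f_t$ converges to $-I$ uniformly on $\R^3$, at the exponential rate given by the spectral gap of the linearised operator, with a constant independent of the initial datum. In particular, all solutions are log-concave after a universal time. We obtain corresponding estimates for $\log f_t$ and its derivatives of every order, and we show that each nonstationary solution relaxes exactly at the rate of an eigenvalue. This strengthens the $L^1$ convergence theorem of Carrapatoso \cite{C}. The proof combines an accurate radial approximation of $\log f_t$ with energy estimates along the time-reversed Landau diffusion.
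\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Solutions of the homogeneous Landau equation with hard potentials approach the Maxwellian exponentially fast in $L^1$. Such an estimate says little about the shape of the solution at large velocities, where both functions are very small. We show here that the convergence also holds, at the same rate, for the logarithm of the solution and for all its derivatives.

The equation describes a velocity distribution $f_t(v)=f(t,v)$ on $\R^3$ and reads
\begin{equation}\label{eq:landau}
\partial_tf=Q(f,f),\qquad
Q(g,f)=\nabla\cdot\int a(v-w)\big[g(w)\nabla f(v)-f(v)\nabla g(w)\big]\,dw,
\end{equation}
where $a(z)=|z|^\gamma(|z|^2I-z\otimes z)$. We always assume $\gamma\in(0,1]$. In nondivergence form,
\[
Q(g,f)=(a*g):\nabla^2f+2(\gamma+3)\,(|\cdot|^\gamma*g)\,f .
\]
Mass, momentum and energy are conserved. After a translation and a scaling, any probability measure of finite energy other than a Dirac mass satisfies
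\begin{equation}\label{eq:f0}
\int f_0(dv)=1,\qquad\int v\,f_0(dv)=0,\qquad\int|v|^2f_0(dv)=3 .
\end{equation}
The entropy $\int f\log f$ decreases at the rate
\[
D(f)=\frac12\iint f(v)f(w)\,\big|a(v-w)^{1/2}\big(\nabla\log f(v)-\nabla\log f(w)\big)\big|^2dv\,dw .
\]
The only smooth positive density satisfying \eqref{eq:f0} and $D=0$ is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, see \cite{DV2}.

The difference $h=f-\mu$ solves
\begin{equation}\label{eq:h}
\partial_th=\LL h+Q(h,h),\qquad \LL h=Q(\mu,h)+Q(h,\mu).
\end{equation}
We write $\rho=\la v\ra=(1+|v|^2)^{1/2}$ and $\|g\|_{L^p(m)}=\|mg\|_{L^p}$, and similarly for Sobolev spaces. The norm and the scalar product of $L^2(\mu^{-1/2})$ are denoted by $\|\cdot\|$ and $\la\cdot,\cdot\ra$.

\subsection{Known results}
The operator $\LL$ is self-adjoint and nonpositive on $L^2(\mu^{-1/2})$, and its kernel is spanned by $\mu$, $v_i\mu$ and $|v|^2\mu$. Baranger and Mouhot \cite{BM} bounded its spectral gap $\lambda_0>0$ from below. Here $\lambda_0$ is the best constant in
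\begin{equation}\label{eq:gap}
\la-\LL g,g\ra\ge\lambda_0\|g\|^2,\qquad g\perp\ker\LL .
\end{equation}
By Mouhot \cite{M}, the left-hand side also controls $\|\nabla g\|^2+\|\rho g\|^2$, so $\LL$ has compact resolvent.

For the nonlinear equation, Desvillettes and Villani \cite{DV1,DV2} developed the Cauchy theory and proved polynomial convergence to $\mu$. Carrapatoso \cite{C}, using the enlargement method of \cite{GMM}, proved that for $f_0\in L^1(\rho^{2+\delta})$, $\delta>0$,
\begin{equation}\label{eq:C}
\|f_t-\mu\|_{L^1}\le Ce^{-\lambda_0t},
\end{equation}
with $C$ depending on the solution. He pointed out that neither the appearance nor the propagation of the $L^2(\mu^{-1/2})$ norm was known. Exponential decay was later also obtained by entropy methods \cite{ABDL,D}. Fournier and Heydecker \cite{FH} extended the existence and regularity theory to measures of finite energy. Snelson \cite{S} proved the appearance of Gaussian upper and lower bounds, with different exponents.

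Pointwise bounds on the derivatives of $\log f$ are used in the study of particle approximations. For Maxwellian molecules ($\gamma=0$), Carrillo, Feng, Guo, Jabin and Wang \cite{CFGJW} proved
\[
|\nabla\log f_t|\le C(1+\sqrt t+|v|),\qquad|\nabla^2\log f_t|\le C(1+t+|v|^2),
\]
assuming such bounds and Gaussian decay initially. Higher derivatives are treated in \cite{FLW}. A Hessian bound which grows in $v$ cannot give log-concavity. We know of no earlier bound on $\nabla^2\log f_t$ that is uniform in $v$ for general solutions of \eqref{eq:landau}.

\subsection{Statement of the main results}

\begin{definition}[Weak solutions \cite{DV1,FH}]
A weak solution is a family $(f_t)_{t\ge0}$ of probability measures such that $\int|v|^2f_t\le\int|v|^2f_0$, the function $t\mapsto\int|v|^{2+\gamma}f_t$ is locally integrable on $[0,\infty)$, and, for all $\zeta\in C^2_b(\R^3)$ and $t\ge0$,
\[
\int\zeta\,(f_t-f_0)=\int_0^t\!\iint\big[a(v-w):\nabla^2\zeta(v)-4|v-w|^\gamma(v-w)\cdot\nabla\zeta(v)\big]f_s(dv)f_s(dw)\,ds .
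\]
\end{definition}

\begin{thm}[Convergence of the logarithm]\label{thm:main}
Let $\gamma\in(0,1]$, $\tau>0$ and let $k\ge0$ be an integer. There is a constant $C=C(\gamma,\tau,k)$ such that every weak solution whose initial measure satisfies \eqref{eq:f0} has, for $t\ge\tau$, a smooth positive density with
\begin{equation}\label{eq:main}
\Big|\nabla^k\log\frac{f_t}{\mu}(v)\Big|\le Ce^{-\lambda_0t}\,\la v\ra^{\max(2-k,0)},\qquad v\in\R^3 .
\end{equation}
In particular,
\[
\forall\,t\ge\tau,\qquad\|\nabla^2\log f_t+I\|_{L^\infty(\R^3)}\le Ce^{-\lambda_0t}.
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $f$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item There is a time $t_1=t_1(\gamma)$ such that $\frac12I\le-\nabla^2\log f_t\le\frac32I$ on $\R^3$ for all $t\ge t_1$.
\item For $1\le p\le3$ and $t\ge\tau$, we have $\big(\int|f_t/\mu-1|^p\mu\big)^{1/p}\le C(\gamma,\tau)e^{-\lambda_0t}$.
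\item If $f_0\in L^2(\mu^{-1/2})$, then $\|f_t-\mu\|\le Ce^{-\lambda_0t}\|f_0-\mu\|$ for all $t\ge0$, where $C$ depends only on $\gamma$ and on an upper bound for $\int|v|^4f_0$.
\end{enumerate}
\end{cor}

The case $p=1$ gives \eqref{eq:C} for all finite-energy data, with a constant depending only on $\gamma$. The case $p=2$ and item (iii) give the appearance and the propagation of the $L^2(\mu^{-1/2})$ norm. The next result shows that the rate cannot be improved.

\begin{thm}[Exact rate]\label{thm:exact}
Let $f$ be as in Theorem~\ref{thm:main}, with $f_0\ne\mu$. There are $\lambda\ge\lambda_0$ and $\varphi\neq0$ such that $\LL\varphi=-\lambda\varphi$ and $\|e^{\lambda t}(f_t-\mu)-\varphi\|\to0$. Estimate \eqref{eq:main} holds with $\lambda$ in place of $\lambda_0$, and for large $t$
\[
\|f_t-\mu\|_{L^1}\asymp\|\nabla^2\log f_t+I\|_{L^\infty}\asymp e^{-\lambda t},
\]
with constants now depending on $f$. There are smooth initial data for which $\lambda=\lambda_0$.
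\end{thm}

The weights in \eqref{eq:main} are optimal for $k=0,1,2$, and so is the restriction $p\le3$ (Remark~\ref{rem:sharp}). We do not claim that the weight is optimal for $k\ge3$. Our constants are not explicit, because Proposition~\ref{prop:L2} uses a compactness argument.

\smallskip
The main difficulty is that $f_t/\mu$ is in general unbounded, so that the equation is not a perturbation of the linearised one at large velocities. The proof has three parts.
\begin{enumerate}[(1)]
\item Barriers and the spectral gap give \eqref{eq:main} for $k=0$.
\item We construct a radial function $U$ such that $\log(f_t/\mu)-U=O(1+e^{-\lambda_0t/2}|v|)$. It is an approximate solution of a Hamilton--Jacobi equation driven by the lowest eigenvalue of the temperature tensor.
\item We differentiate the remainder along translations, rotations and dilations, and estimate it along the time-reversed diffusion. Its second derivatives along these fields turn out to be of size $e^{-\lambda_0t}\la v\ra^2$, which corresponds to a Euclidean Hessian of size $e^{-\lambda_0t}$.
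\end{enumerate}

Several of our tools are classical. The smoothing estimates follow \cite{DV1}, and the Gaussian barriers are in the spirit of \cite{DV1,S}. Time reversal \cite{HP} is a standard way to study logarithms of densities; see \cite{CCE} for an application to weak log-concavity along linear heat flows. Our Lyapunov function is a variant of the one in Hamilton's gradient estimate \cite{H}. Lemma~\ref{lem:bsde} is the usual $L^p$ estimate for backward stochastic equations \cite{BDHPS}. Theorem~\ref{thm:exact} uses the Dirichlet quotient method of \cite{AN,FS}.

\subsection{Organisation of the paper}
Section~\ref{sec:uniform} contains part (1). In Section~\ref{sec:log} we construct $U$ and study the reversed diffusion. The main results are proved in Section~\ref{sec:proof}.

\section{Uniform estimates}\label{sec:uniform}

We use the following facts from \cite[Theorems 2, 3, 5, 8 and Proposition 6]{FH} and \cite[Theorems 3 and 5]{DV1}.

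\begin{thm}\label{thm:known}
Let $f_0$ satisfy \eqref{eq:f0}. A weak solution exists, and it is unique if $f_0$ has a moment of order greater than $2$. Every weak solution has the following properties.
\begin{enumerate}[(1)]
\item It satisfies \eqref{eq:f0} at all times.
\item For all $\tau>0$ and $k,\ell\ge0$, we have $\sup_{t\ge\tau}\|f_t\|_{H^k(\rho^\ell)}<\infty$ and $\sup_{t\ge\tau}\int\rho^\ell f_t\le C(\gamma,\tau,\ell)$.
\item If $f_0\in L^2(\rho^\ell)$ for all $\ell$, then $f\in L^2_{loc}([0,\infty);H^1(\rho^\ell))$ for all $\ell$, and $\sup_{t\ge0}\int|v|^4f_t$ is bounded in terms of $\gamma$ and an upper bound for $\int|v|^4f_0$.
\end{enumerate}
\end{thm}

By (2) and the equation, $t\mapsto f_t$ is smooth on $(0,\infty)$ with values in the Schwartz space $\mathscr S$.

Unless stated otherwise, estimates are for $t\ge\tau$, and the constants $c,C>0$ depend only on $\gamma$, $\tau$ and the indices involved. Since $\tau>0$ is arbitrary, an estimate already proved can be used with $\tau/2$ in place of $\tau$. We set
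\[
A=a*f_t,\qquad B=2(\gamma+3)\,|\cdot|^\gamma*f_t,\qquad\PP=\partial_t-A:\nabla^2-B,\qquad\psi=\log\frac f\mu ,
\]
so that $\PP f=0$. The temperature tensor $T(t)=\int v\otimes v\,f_t$ has trace $3$, and $T_{\min}(t)$ denotes its lowest eigenvalue.

We fix an integer $N\ge1+2/\gamma$. Distinguishing the cases $s\rho^\gamma\ge1/\delta$ and $s\rho^\gamma<1/\delta$ gives
\begin{equation}\label{eq:elem}
s^{N-1}\rho^2\le\delta s^N\rho^{2+\gamma}+\delta^{1-N},\qquad s\ge0,\ \delta>0 .
\end{equation}
We shall also use the interpolation inequality on unit balls $\mathcal B$,
\begin{equation}\label{eq:interp}
\|\nabla^ku\|_{L^\infty(\mathcal B)}\le C\|u\|_{L^\infty(\mathcal B)}^{1-k/m}\|u\|_{C^m(\mathcal B)}^{k/m},\qquad k\le m .
\end{equation}

\subsection{Ellipticity and regularisation}

\begin{lem}\label{lem:ell}
We have $T_{\min}\ge c$ and, for all $v,\xi\in\R^3$,
\[
c\rho^\gamma\big(|\xi|^2+|v\times\xi|^2\big)\le A\xi\cdot\xi\le C\rho^\gamma\big(|\xi|^2+|v\times\xi|^2\big).
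\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:ell}]
Let $x=Te\cdot e$ with $|e|=1$, and write $z=v-w$. We have $\iint|z|^2ff=6$ and $\iint(z\cdot e)^2ff=2x$. The inequalities of Jensen and Cauchy--Schwarz give, for $t\ge\tau/2$,
\[
x'=2\iint|z|^\gamma\big(|z|^2-3(z\cdot e)^2\big)f(v)f(w)\ge12-C\sqrt x .
\]
Hence $T_{\min}\ge c_0$ for $t\ge\tau$, with $c_0=c_0(\gamma,\tau)\in(0,1]$.

Next, $A\xi\cdot\xi=\int|v-w|^\gamma|(v-w)\times\xi|^2f(w)\,dw$, which gives the upper bound. Moreover
\[
\int|(v-w)\times\xi|^2f(w)\,dw=|v\times\xi|^2+3|\xi|^2-T\xi\cdot\xi\ge|v\times\xi|^2+2c_0|\xi|^2 .
\]
If $|v-w|\le\delta\rho$ with $\delta\le1/2$, then $\rho\le2\la w\ra$. This region therefore contributes at most $16\delta^2|\xi|^2$ to the last integral. Choosing $16\delta^2=c_0$ gives the lower bound.
\end{proof}

\begin{lem}\label{lem:reg}
For all $j,k,\ell$ we have $|\partial_t^j\nabla^kf|\le C\rho^{-\ell}$. Suppose moreover that $\lambda>0$ and $\|h_t\|\le C_0e^{-\lambda t}$ for $t\ge\tau/2$. Then $|\partial_t^j\nabla^kh|\le Ce^{-\lambda t}\rho^{-\ell}$, with $C$ depending also on $\lambda$ and $C_0$.
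\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $g=f$ and $\lambda=0$, or let $g=h$, in which case $\PP h=Q(h,\mu)$. In both cases all weighted $L^1$ norms of $e^{\lambda t}g$ are bounded. Assume that
\begin{equation}\label{eq:coeffk}
\sum_{j\le k+1}|\nabla^jA|+\sum_{j\le k}|\nabla^jB|\le C\rho^3 .
\end{equation}
We differentiate the equation up to $k$ times, integrate by parts once in the leading term, and use $A\ge cI$ and $\|Q(h,\mu)\|_{H^k(\rho^\ell)}\le C\|h\|_{H^k(\rho^5)}$. For $\ell\ge2$ this gives
\[
\frac d{dt}\|g\|^2_{H^k(\rho^\ell)}+c\|g\|^2_{H^{k+1}(\rho^\ell)}\le C\|g\|^2_{H^k(\rho^{\ell+3})}.
\]
Summing the Gagliardo--Nirenberg inequality over unit cubes gives
\[
\|g\|_{H^k(\rho^{\ell+3})}\le C\|g\|^\theta_{H^{k+1}(\rho^\ell)}\|g\|^{1-\theta}_{L^1(\rho^{\ell'})},\qquad\theta=\frac{2k+3}{2k+5},
\]
for $\ell'$ large. Thus $y=e^{2\lambda t}\|g\|^2_{H^k(\rho^\ell)}$ satisfies $y'\le-cy^{1/\theta}+C$. So $y$ is bounded after any positive delay, independently of its initial value.

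For $k=0$, \eqref{eq:coeffk} follows from the moment bounds. For $k\ge1$ it follows from weighted $H^{k-1}$ bounds on $f$, because $\nabla|\cdot|^\gamma\in L^2+L^\infty$. Induction on $k$ with $g=f$ therefore proves \eqref{eq:coeffk} for all $k$. Sobolev's inequality gives the pointwise bounds, and the equation gives those on the time derivatives.
\end{proof}

Let $S^m$ be the class of functions of $(t,v)$ such that $|\nabla^ku|\le C_k\rho^{m-k}$ for all $k$. We write $u\in\eps S^m$ if $u/\eps\in S^m$. The constants $C_k$ always follow our convention; in particular they do not depend on $\eps$. For $g\in\mathscr S$,
\begin{equation}\label{eq:conv}
\rho^{-\gamma}\,(|\cdot|^\gamma*g)\in\int g+S^{-1},
\end{equation}
with constants bounded by seminorms of $g$. Indeed, $|\cdot|^\gamma-\la\cdot\ra^\gamma$ is the sum of a bounded compactly supported function and an element of $S^{\gamma-2}$. Then \eqref{eq:conv} follows from the mean value theorem and the inequality $\la v-w\ra^m\le C\la v\ra^m\la w\ra^{|m|}$.

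Since $a(v-w)v\cdot v=|v-w|^\gamma|v\times w|^2$ and $\tr a(z)=2|z|^{2+\gamma}$, we deduce
\begin{equation}\label{eq:exp}
\begin{gathered}
\rho^{-\gamma}Av\cdot v\in3|v|^2-Tv\cdot v+S^1,\qquad\rho^{-\gamma}\tr A\in2|v|^2+S^1,\\
\rho^{-\gamma}B\in2(\gamma+3)+S^{-1}.
\end{gathered}
\end{equation}

\subsection{Gaussian bounds}
For $0\le\theta\le3/5$ let $G_\theta=\rho^{-60}e^{-\theta|v|^2/2}$ and $p=\theta+60\rho^{-2}$. By \eqref{eq:exp}, for large $\rho$ we have $\tr A-pAv\cdot v\ge\rho^{2+\gamma}/6$ and $B\le9\rho^\gamma$. Hence
\begin{equation}\label{eq:G}
\frac{\PP G_\theta}{G_\theta}=p\,(\tr A-pAv\cdot v)-120\rho^{-4}Av\cdot v-B\ge\frac\theta6\rho^{2+\gamma}-C .
\end{equation}

This yields a comparison principle on bounded time intervals, in $\R^3$ or outside a ball. Suppose that $\PP u\le0$, that $u\le0$ on the parabolic boundary, and that $u_+=o(\rho^{-60})$ uniformly in time. Then $u\le0$. Indeed, for $K$ large and any $\delta>0$, the function $u$ cannot touch the strict supersolution $\delta e^{Kt}G_0$ for a first time.

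\begin{lem}\label{lem:gauss}
We have $ce^{-C|v|^2}\le f\le CG_{3/5}$, and $|\nabla^kf|\le Ce^{-0.29|v|^2}$ for all $k$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $t_0\ge\tau/2$. On $[t_0,t_0+\tau/2]$ put $\theta(t)=\frac35(2(t-t_0)/\tau)^N$. By \eqref{eq:G} and \eqref{eq:elem}, $Ke^{K(t-t_0)}G_{\theta(t)}$ is a supersolution for $K$ large. By Lemma~\ref{lem:reg} it lies above $f$ at time $t_0$. This proves the upper bound, and \eqref{eq:interp} gives the bound on the derivatives.

The ball $\{|v|\le3\}$ has mass at least $2/3$. By Lemma~\ref{lem:reg}, there are $\delta=\delta(\gamma,\tau)\in(0,\tau/2]$ and $|v_1|\le3$ such that $f\ge\delta$ for $t\in[t_0,t_0+\delta]$ and $|v-v_1|\le\delta$. Put $z=v-v_1$, $\theta=K/(t-t_0)$ and $u=\delta e^{-\theta|z|^2/2}$. For $|z|\ge\delta$ and $K$ large,
\[
\frac{\PP u}u=\frac{\theta^2|z|^2}{2K}-\theta^2Az\cdot z+\theta\tr A-B\le\theta^2\rho^\gamma|z|^2\Big(\frac CK-c\Big)\le0 .
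\]
In this region $u\to0$ as $t\downarrow t_0$. By comparison, $f\ge u$ at time $t_0+\delta$.
\end{proof}

\subsection{First decay estimates}

\begin{prop}\label{prop:L2}
With $\nu=1/20$, we have
\[
\|Q(h_t,h_t)\|\le C\|h_t\|^{1+\nu},\qquad\|h_t\|\le Ce^{-\lambda_0t}\|h_\tau\|,\qquad\|h_\tau\|\le C .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
By Lemma~\ref{lem:gauss}, $h$ and its derivatives, multiplied by any polynomial, are bounded in $L^2(\mu^{-1/2})$. Also $\|h\|_{C^2}\le C\|h\|_{L^2}^{1/2}\|h\|_{H^8}^{1/2}\le C\|h\|^{1/2}$. Taking the geometric mean of this bound and that of Lemma~\ref{lem:gauss}, with weights $1/10$ and $9/10$, we get
\[
|h|+|\nabla^2h|\le C\|h\|^\nu e^{-0.26|v|^2}.
\]
Since $|Q(h,h)|\le C\rho^3\|h\|(|h|+|\nabla^2h|)$, the first estimate follows.

By \eqref{eq:h} and \eqref{eq:gap},
\begin{equation}\label{eq:ode}
\frac d{dt}\|h\|^2\le\big(-2\lambda_0+C\|h\|^\nu\big)\|h\|^2 .
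\end{equation}
Choose $\delta$ with $C\delta^\nu=\lambda_0$. Once $\|h\|\le\delta$, this norm decays at least at the rate $\lambda_0/2$.

The bounds of Lemmas~\ref{lem:reg} and~\ref{lem:gauss}, together with \eqref{eq:f0}, define a compact subset of $\mathscr S$. It depends only on $\gamma$ and $\tau$, and contains $f_t$ for all $t\ge\tau$. On this set the entropy is bounded and $\|f-\mu\|$ is continuous. Moreover $D$ is lower semicontinuous there, by Fatou's lemma, and vanishes only at $\mu$. Therefore $D(f_t)\ge c$ whenever $\|h_t\|\ge\delta$, and $\|h_t\|\le\delta$ at some time $t\le C$.

It follows that $\int_\tau^\infty\|h_t\|^\nu dt\le C$, and we conclude by integrating \eqref{eq:ode}.
\end{proof}

From now on, $\lambda>0$ is a number such that, for every $\tau>0$,
\begin{equation}\label{eq:lambda}
\|h_t\|\le Ce^{-\lambda t},\qquad t\ge\tau .
\end{equation}
Constants may depend on $\lambda$ and on the constants in \eqref{eq:lambda}. By Proposition~\ref{prop:L2} we may take $\lambda=\lambda_0$, and then all constants are independent of $f$.

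Since $Q(\mu,\mu)=0$, Lemma~\ref{lem:reg} and \eqref{eq:conv} give
\begin{equation}\label{eq:Sigma}
\Sigma:=Av\cdot v-\tr A+B=\frac{Q(h,\mu)}\mu,\qquad\rho^{-\gamma}\Sigma\in(I-T)v\cdot v+e^{-\lambda t}S^1 .
\end{equation}
They also give $|\partial_t^j(T-I)|\le Ce^{-\lambda t}$ for all $j\ge0$.

\begin{prop}\label{prop:C0}
We have $|\psi|\le Ce^{-\lambda t}\rho^2$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:C0}]
Lemma~\ref{lem:gauss} gives $K\ge1$ such that $-K-K|v|^2/2\le\psi\le K+|v|^2/4$ for all $t\ge\tau$. It therefore suffices to consider $t\ge t_2$, for a large constant $t_2$. Put $\theta_+=1/2$, $\theta_-=-K$ and
\[
\chi_\pm=e^{-\lambda(t-t_2)}\big(\pm K+\theta_\pm|v|^2/2\big),\qquad\theta=\theta_\pm e^{-\lambda(t-t_2)}.
\]
Then
\[
\frac{\PP(\mu e^{\chi_\pm})}{\theta\,\mu e^{\chi_\pm}}=(1-\theta)\Big(Av\cdot v-\frac\Sigma\theta\Big)-B-\frac{\lambda\chi_\pm}\theta .
\]
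Here $1-\theta\ge1/2$, $Av\cdot v\ge c\rho^\gamma|v|^2$ and $|\Sigma/\theta|\le Ce^{-\lambda t_2}\rho^{2+\gamma}$. The last two terms are bounded by $C\rho^2$. Since $\gamma>0$, there is a constant $R$ such that the expression is positive on $\{|v|\ge R\}$ for all large $t_2$.

On $\{|v|\le R\}$, Lemmas~\ref{lem:reg} and~\ref{lem:gauss} give $|\psi|\le Ce^{-\lambda t}$. This is at most $Ke^{-\lambda(t-t_2)}$ if $t_2$ is large. Comparison outside this ball gives $\chi_-\le\psi\le\chi_+$ for $t\ge t_2$.
\end{proof}

\section{The logarithmic equation}\label{sec:log}

Fix $t_*\ge\tau$. We work on the time interval $[t_*-\sigma,t_*]$, with the notation
\[
\sigma=\tfrac12\min(\tau,1),\qquad s=t_*-t,\qquad\eps=e^{-\lambda t_*}\le1 .
\]
No constant depends on $t_*$. Some functions below are only piecewise $C^1$ in time, and identities involving $\partial_t$ then hold outside a finite set of times.

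\subsection{Vector fields}
Let $\Omega=v\times\nabla$ and $E=v\cdot\nabla$. We denote by $Z_1,\dots,Z_6$ the components of $\nabla$ and $\Omega$, and by $Y$ any of the seven fields $Z_i,E$. Each $Y$ preserves $S^m$, and each commutator of two of them is a linear combination of the $Z_i$ with constant coefficients. We have
\begin{equation}\label{eq:frame}
\rho^2\nabla=\nabla+vE-v\times\Omega,\qquad|Eu|\le\rho|Zu| .
\end{equation}
By Lemma~\ref{lem:ell},
\[
\Gamma(u):=A\nabla u\cdot\nabla u\asymp\rho^\gamma|Zu|^2 .
\]
For functions of $(t,\rho)$, the symbol estimates refer to derivatives in $\rho\in[1,\infty)$. They imply the same estimates in $v$.

\begin{lem}\label{lem:eq}
Let $U(t,\rho)\in\eps S^2$ and $p=1-\rho^{-1}\partial_\rho U$. For every smooth $\chi$ we have $\PP(\mu e^{U+\chi})=\mu e^{U+\chi}(\partial_t\chi-\rho^\gamma\NN\chi)$, where, with summation over repeated indices,
\[
\NN\chi=g_{ij}\,(Z_iZ_j\chi+Z_i\chi\,Z_j\chi)+d_iZ_i\chi-(2-b)E\chi+F .
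\]
The coefficients satisfy $g_{ij}=g_{ji}\in S^0$, $d_i\in S^0$, $\Gamma(\chi)=\rho^\gamma g_{ij}Z_i\chi Z_j\chi$, and
\begin{align*}
b&=\rho^{-2}\big(4|v|^2-2p\,(3|v|^2-Tv\cdot v)\big),\\
F&\in-\rho^{-\gamma}\partial_tU+p^2(3|v|^2-Tv\cdot v)-2p|v|^2+\eps S^1 .
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Since $\nabla\log(\mu e^U)=-pv$, the identity holds with
\begin{align*}
\rho^\gamma\NN\chi&=A:\nabla^2\chi+\Gamma(\chi)-2pAv\cdot\nabla\chi+\rho^\gamma F,\\
\rho^\gamma F&=-\partial_tU+\Sigma+(p^2-1-\rho^{-1}\partial_\rho p)\,Av\cdot v-(p-1)\tr A .
\end{align*}
As $p-1\in\eps S^0$, the formula for $F$ follows from \eqref{eq:exp} and \eqref{eq:Sigma}.

With $L_w=\Omega-w\times\nabla$ we have
\begin{align*}
a(v-w):\nabla^2&=|v-w|^\gamma\big(L_w\cdot L_w+2(v-w)\cdot\nabla\big),\\
a(v-w)\nabla\chi\cdot\nabla\chi&=|v-w|^\gamma|L_w\chi|^2,\\
a(v-w)v\cdot\nabla&=|v-w|^\gamma(v\times w)\cdot L_w .
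\end{align*}
We integrate against $f(w)$ and use \eqref{eq:conv} and $\int wf=0$. Modulo combinations of the $Z_i$ with coefficients in $S^0$, we find
\[
\rho^{-\gamma}A:\nabla^2\equiv g_{ij}Z_iZ_j+2E,\qquad
\rho^{-\gamma}Av\cdot\nabla\equiv(3v-Tv)\cdot\nabla\equiv\frac{3|v|^2-Tv\cdot v}{\rho^2}\,E .
\]
The last step uses \eqref{eq:frame}. Since $\rho^{-2}E\equiv0$, the lemma follows.
\end{proof}

In particular, $\phi=\psi-U$ solves
\begin{equation}\label{eq:phi}
\partial_t\phi=\rho^\gamma\NN\phi .
\end{equation}
The linearisation of this equation at $\phi$ does not depend on $U$. It is the operator
\begin{equation}\label{eq:D}
\begin{aligned}
\DD&=\partial_t-A:\nabla^2-2A\nabla\log f\cdot\nabla\\
&=\partial_t-\rho^\gamma\big(g_{ij}Z_iZ_j+2g_{ij}(Z_i\phi)Z_j+d_iZ_i-(2-b)E\big).
\end{aligned}
\end{equation}
We shall use the identities
\begin{equation}\label{eq:Drules}
\DD u=\frac{\PP(fu)}f,\qquad\DD\,\Theta(u)=\Theta'(u)\DD u-\Theta''(u)\Gamma(u),\qquad\DD\phi=\rho^\gamma F-\Gamma(\phi).
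\end{equation}

\subsection{The radial profile}
We have no bound on the variation in time of the lowest eigenvector of $T$. The next lemma provides a substitute.

\begin{lem}\label{lem:eig}
There are a continuous function $\vartheta(t)$ and a unit vector $e(t)$, both $C^1$ outside a finite set, with the following properties. The total variation of $e$ is at most $C$,
\[
\vartheta(t_*)=T_{\min}(t_*),\qquad1-C\eps\le\vartheta\le1,\qquad|\vartheta'|\le C\eps,
\]
and
\begin{equation}\label{eq:q}
0\le q:=Tv\cdot v-\vartheta|v|^2\le C\eps\big(|v\times e|^2+s^N|v|^2\big).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
Let $P$ be the Taylor polynomial of $T$ of degree $N-1$ at $t_*$. In operator norm, $|T-P|\le C_1\eps s^N$ and $|P-I|+|P'|\le C\eps$.

We use two standard facts \cite[Chapters 3, 6 and 7]{vdD}. First, a semialgebraic family of nonempty sets has a semialgebraic selection. Second, for a semialgebraic family of functions of one real variable, there is an integer $n_0$ such that each member is $C^1$ and monotone on each component of the complement of at most $n_0$ points.

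Regard the coefficients of $P$ as parameters, and select a unit eigenvector $e(t)$ for the lowest eigenvalue $P_{\min}(t)$. The components of $e$ are bounded by $1$, so its variation is bounded in terms of $N$ alone. Put $\vartheta=P_{\min}-C_1\eps s^N$. Then $\vartheta\le T_{\min}\le1$, and $\vartheta$ is $C\eps$-Lipschitz. Finally, \eqref{eq:q} follows from $0\le Pv\cdot v-P_{\min}|v|^2\le C\eps|v\times e|^2$.
\end{proof}

Set $\beta=2/(3-\vartheta)$. Then $c\le\beta\le1$ and $|1-\beta|+|\beta'|\le C\eps$.

\begin{lem}\label{lem:U}
There is $U_1(t,\rho)\in\eps S^{2-\gamma}$, continuous and piecewise $C^1$ in time together with its $\rho$-derivatives, such that for
\begin{equation}\label{eq:U}
U=\tfrac12(1-\beta)\rho^2+U_1
\end{equation}
we have $F\in-p^2q+\eps S^1$ and $b\in2pq\rho^{-2}+\eps S^{-\gamma}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
For $U$ of this form, $p=\beta-\rho^{-1}\partial_\rho U_1$. Since $3|v|^2-Tv\cdot v=2|v|^2/\beta-q$, the statement on $b$ follows from Lemma~\ref{lem:eq}. The same lemma gives $F+p^2q\in\rho^{-\gamma}R[U_1]+\eps S^1$, where
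\[
R[u]=\frac{\beta'}2\rho^2+\frac2\beta\rho^\gamma(\partial_\rho u)^2-\big(\partial_t+2\rho^{1+\gamma}\partial_\rho\big)u .
\]
It remains to find $U_1$ with $R[U_1]\in\eps S^{1+\gamma}$.

Let $\omega(\rho)$ be smooth, equal to $0$ for $\rho\le2$ and to $1$ for $\rho\ge3$. Define
\[
\Phi_\theta(\rho)=(\rho^{-\gamma}+2\gamma\theta)^{-1/\gamma},\qquad
\TT u(t,\rho)=\int_{t_*-\sigma}^t(\omega u)\big(t',\Phi_{t-t'}(\rho)\big)\,dt' .
\]
Then $(\partial_t+2\rho^{1+\gamma}\partial_\rho)\TT u=\omega u$. We have $\rho\partial_\rho\log\Phi_\theta=(1+2\gamma\theta\rho^\gamma)^{-1}$, so $(\rho\partial_\rho)^k\log\Phi_\theta$ is bounded uniformly in $\theta\ge0$ for each $k\ge1$. Also
\[
\int_0^\infty\Phi_\theta(\rho)^m\,d\theta=\frac{\rho^{m-\gamma}}{2(m-\gamma)},\qquad m>\gamma .
\]
Hence $\TT$ maps $S^m$ into $S^{m-\gamma}$ for $m>\gamma$. This requires no time derivative of $u$.

We start from $u=0$, for which $R[u]\in\eps S^2$. Suppose that $u\in\eps S^{2-\gamma}$ and $R[u]\in\eps S^m$, with $1+\gamma<m\le2$. Then $\tilde u=u+\TT R[u]$ belongs to $\eps S^{2-\gamma}$, and
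\[
R[\tilde u]=(1-\omega)R[u]+\frac2\beta\rho^\gamma\,\partial_\rho(\tilde u-u)\,\partial_\rho(\tilde u+u)\in\eps S^{m-\gamma}.
\]
After at most $1/\gamma$ steps we obtain $U_1$.
\end{proof}

We shall use two choices of $U$, each with an associated function $W\ge0$:
\[
\text{(I)}\quad U=0,\quad W=\eps\rho^2;\qquad\qquad\text{(II)}\quad U\text{ given by \eqref{eq:U}},\quad W=q+\eps\rho .
\]
For both choices, $b\in\eps S^0$, $F\in\eps S^2$, $W\le C\eps\rho^2$, and
\begin{equation}\label{eq:W}
|b|+|Yb|\le C\Big(\frac{\sqrt W}\rho+\rho^{-\gamma}\Big),\qquad|F|+|EF|\le CW,\qquad|ZF|\le C\rho\sqrt{\eps W}.
\end{equation}
For (I) this is immediate from Lemma~\ref{lem:eq}. For (II) we use $Eq=2q$ and
\[
|Zq|\le2\rho\,|(T-\vartheta I)v|\le C\rho\sqrt{\eps q},
\]
which holds because $0\le T-\vartheta I\le C\eps I$. For (II) we also have $p\ge\beta/2$ outside a fixed ball, so that
\begin{equation}\label{eq:Fneg}
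F\le-cW+C\eps\rho .
\end{equation}

\begin{lem}\label{lem:lower}
For the choice (II), $\phi(t_*,v)\ge-C(1+\sqrt\eps\rho)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\ell(t)\le C$ be the variation of $e$ on $[t_*-\sigma,t]$. For constants $M,\Lambda,K,L\ge1$, put
\[
\Theta=\Lambda s^N\rho^2+\sqrt\eps\,(K+M\ell)\rho,\qquad\chi=M\sqrt\eps\,e\cdot v-\Theta-L(\sigma-s).
\]
In the next three displays, $c$ and $C$ do not depend on these four constants. Since $\Theta$ is radial, $|Z\chi|^2\ge|\Omega\chi|^2=M^2\eps|v\times e|^2$. Furthermore
\[
|Z\chi|+|Z^2\chi|\le C(M\sqrt\eps\rho+\Theta/\rho),\qquad(1-\rho^{-2})\Theta\le E\Theta\le2\Theta .
\]
By \eqref{eq:W}, $|bE\chi|\le C\sqrt W|Z\chi|+C\rho^{-\gamma}|E\chi|$. Young's inequality then gives
\[
\NN\chi\ge cM^2\eps|v\times e|^2-Cq+(2-C\rho^{-\gamma})\Theta-CM\sqrt\eps\rho .
\]
Since $e'\cdot v\le\ell'\rho$, inequality \eqref{eq:elem} gives
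\[
\partial_t\chi\le N\Lambda s^{N-1}\rho^2-L\le\tfrac12\rho^\gamma\Theta+C\Lambda-L .
\]

By \eqref{eq:q} we can fix $M$ so that $cM^2\eps|v\times e|^2-Cq\ge-Cs^N\rho^2$. For $\Lambda$ and $K\ge M$ large, we obtain
\[
\rho^\gamma\NN\chi-\partial_t\chi\ge(\rho^\gamma-C)\Theta+L-C\Lambda .
\]
Since $|\phi|\le C\rho^2$, we can also take $\Lambda$ so large that $\chi\le-\Lambda\sigma^N\rho^2\le\phi$ at time $t_*-\sigma$. Finally we choose $L$ so that the right-hand side above is nonnegative everywhere.

Thus $\mu e^{U+\chi}$ is a subsolution with Gaussian decay between consecutive exceptional times. At these times $\chi$ can only jump downwards, by the definition of $\ell$. Comparison on the successive intervals gives $\chi\le\phi$, and we let $t\uparrow t_*$.
\end{proof}

\subsection{The time-reversed diffusion}
Fix $v_0\in\R^3$ and put $r=\la v_0\ra$. Let $(X_s)_{0\le s\le\sigma}$ solve
\[
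dX_s=2A\nabla\log f\,ds+\sqrt{2A}\,d\mathsf B_s,\qquad X_0=v_0,
\]
where $\mathsf B$ is a Brownian motion and the coefficients are evaluated at $(t_*-s,X_s)$. They are smooth, so $X$ is defined up to a possible explosion time.

For a function $u(t,v)$ we now write $u_s=u(t_*-s,X_s)$. It\^o's formula, which applies to continuous functions that are piecewise $C^1$ in time, reads
\begin{equation}\label{eq:ito}
du_s=-(\DD u)_s\,ds+dM^u_s,\qquad d\la M^u\ra_s=2\Gamma(u)_s\,ds,
\end{equation}
where $M^u$ is a local martingale starting from $0$. We set
\[
u^*=\sup_{s\le\sigma}|u_s|,\qquad[u]=\int_0^\sigma(\rho^\gamma u)_s\,ds .
\]
For a random variable $\Xi$, let $\|\Xi\|_m=(\Ex|\Xi|^m)^{1/m}$. We write $\Xi=\OO(\kappa)$ if $\|\Xi\|_m\le C_m\kappa$ for every $m<\infty$, with $C_m$ independent of $v_0$ and $t_*$. By H\"older's inequality, such bounds can be multiplied.

\begin{lem}\label{lem:X}
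The process does not explode. We have $\rho^*=\OO(r)$ and $[\rho^j]=\OO(r^j)$ for every $j>0$. Moreover there is a constant $c>0$ such that
\[
\Ex\,e^{c|X_\sigma|^2}\le C\quad\text{uniformly in }v_0,\qquad\text{and}\qquad\Ex\,e^{c(\rho^*)^2}<\infty .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
By Lemma~\ref{lem:gauss}, for $C_2$ large the function $V=\log(C_2G_{1/2}/f)$ satisfies $V\asymp\rho^2$. By \eqref{eq:Drules} and \eqref{eq:G},
\[
\DD V-\Gamma(V)=e^{-V}\DD e^V=\frac{\PP G_{1/2}}{G_{1/2}}\ge c\rho^{2+\gamma}-C .
\]
The function $\Theta(x)=(x+j)^{j/2}$ satisfies $\Theta''\le\Theta'$ for $x\ge0$. Hence $\DD\Theta(V)\ge c\rho^{j+\gamma}-C$, and
\[
\Theta(V)_s+C(\sigma-s)+c\int_0^s(\rho^{j+\gamma})_{s'}\,ds'
\]
is a nonnegative local supermartingale. This excludes explosion and gives, for all $j,R>0$,
\[
\mathbb P(\rho^*>R)\le C(r/R)^j,\qquad\Ex[\rho^j]\le Cr^j .
\]
These bounds also hold for the process started at any later time of $[0,\sigma]$. By the Markov property and induction on the integer $m$,
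\[
\Ex\big([\rho^j]^m\big)=m\,\Ex\int_0^\sigma(\rho^{j+\gamma})_s\Big(\int_s^\sigma(\rho^{j+\gamma})_{s'}\,ds'\Big)^{m-1}ds\le C\,\Ex[\rho^{mj}]\le Cr^{mj}.
\]

Since $\DD e^V\ge-C$, the same maximal inequality gives $\mathbb P(V^*>R)\le C(v_0)e^{-R}$. This proves the last assertion.

Finally let $u=\exp(V-Ks^{-2/\gamma})$, extended by $0$ at $s=0$. Then
\[
\DD u\ge u\Big(cV^{1+\gamma/2}-C-\frac{2K}\gamma s^{-1-2/\gamma}\Big).
\]
For $K$ large, the right-hand side is nonnegative where $V\ge Ks^{-2/\gamma}/2$. Elsewhere $u\le\exp(-Ks^{-2/\gamma}/2)$. Hence $\DD u\ge-C$ everywhere, and $\Ex u_\sigma\le C$.
\end{proof}

We next derive crude derivative bounds. They serve only to ensure integrability and to control the values at $s=\sigma$.

\begin{lem}\label{lem:crude}
For $t\ge\tau$, $k\ge0$ and $\delta>0$,
\begin{gather}
\Big|\log f(t,v)+\frac{|v|^2}{3-T_{\min}(t)}\Big|\le C\rho^{2-\gamma},\label{eq:tail}\\
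|\nabla^k\psi(t,v)|\le C_{k,\delta}\,e^{-\lambda t}e^{\delta|v|^2}.\label{eq:crude}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Take the choice (II). We have $|\phi|\le C\eps\rho^2$, and $\DD\phi\le C\eps\rho^{1+\gamma}$ by \eqref{eq:Drules} and \eqref{eq:Fneg}. Localising \eqref{eq:ito} and using Lemma~\ref{lem:X}, we get
\[
\phi(t_*,v_0)\le\Ex\phi_\sigma+C\eps\,\Ex[\rho]\le C\eps r .
\]
With Lemma~\ref{lem:lower}, \eqref{eq:U} and $\gamma\le1$, this gives \eqref{eq:tail} at the arbitrary time $t_*$.

By \eqref{eq:tail} and $T_{\min}\le1$, for every $\delta>0$ both $f$ and $\mu$ are bounded by $C_\delta e^{\delta|v|^2}f(t,v)$ on the unit ball centred at $v$. Now $|h|\le|\psi|\max(f,\mu)$. We use Proposition~\ref{prop:C0}, and then \eqref{eq:interp} with $m$ large together with Lemma~\ref{lem:reg}. For every $\delta>0$ this gives
\[
|\nabla^kh|\le C_{k,\delta}\,e^{-\lambda t}e^{\delta|v|^2}f .
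\]
For $k\ge1$, $\nabla^k\psi$ is a polynomial without constant term in the quantities $(\mu/f)\nabla^j(h/\mu)$, $1\le j\le k$. This proves \eqref{eq:crude}.
\end{proof}

For vector-valued $y$, we let $\Gamma(y)$ be the sum of $\Gamma$ over the components.

\begin{lem}\label{lem:bsde}
Let $y(t,v)$ be vector-valued, with $y^*$ and $[|Zy|^2]$ having moments of all orders. Suppose that
\begin{equation}\label{eq:bsde}
y\cdot\DD y\le\tfrac12\Gamma(y)+\rho^\gamma\big(-\gamma|y|^2+CH_1|y|+CH_2\big),
\end{equation}
where $H_1,H_2\ge0$. If $|y_\sigma|+[H_1]=\OO(\kappa)$ and $[H_2]=\OO(\kappa^2)$, then
\[
|y(t_*,v_0)|\le C\kappa,\qquad\big[|y|^2+|Zy|^2\big]=\OO(\kappa^2).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:bsde}]
Let $M=M^{|y|^2}$. It is a martingale, since $\la M\ra_\sigma\le C(y^*)^2[|Zy|^2]$. From $\DD|y|^2=2y\cdot\DD y-2\Gamma(y)$ we get
\[
|y_s|^2+\int_s^\sigma\big(\Gamma(y)+2\gamma\rho^\gamma|y|^2\big)_{s'}\,ds'\le\Xi-(M_\sigma-M_s),\qquad\Xi=|y_\sigma|^2+Cy^*[H_1]+C[H_2].
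\]
Take conditional expectations and apply Doob's inequality. For $m>1$,
\[
\|y^*\|_{2m}^2\le C\|\Xi\|_m\le C\kappa^2+C\kappa\|y^*\|_{2m}.
\]
Hence $y^*=\OO(\kappa)$ and $\Xi=\OO(\kappa^2)$. Now take $s=0$ and put $J=[|y|^2+|Zy|^2]$. The Burkholder--Davis--Gundy inequality gives $\|J\|_m\le C\kappa^2+C\kappa\|J\|_m^{1/2}$, so $J=\OO(\kappa^2)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:main} with any rate $\lambda$ as in \eqref{eq:lambda}. The case $k=0$ is Proposition~\ref{prop:C0}.

Fix $(t_*,v_0)$ as in Section~\ref{sec:log} and put $\eta=\eps r^2$.
\begin{itemize}
\item If $\eta\le1$, we use the choice (I) and set $\kappa_n=\eta$ for $n\ge1$.
\item If $\eta>1$, we use the choice (II) and set $\kappa_n=\eta^{n/2}$ for $n\ge1$.
\end{itemize}
In both cases let $\kappa=\kappa_0=\kappa_1$, and note that $\eps\le\kappa\le\kappa_n$.

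We denote by $Y^\alpha$ a word of length $|\alpha|$ in the seven fields, and set
\[
z_j^2=\sum_{|\alpha|\le j}|ZY^\alpha\phi|^2+\sum_{1\le|\alpha|\le j}|Y^\alpha\phi|^2,\qquad\text{so that}\quad z_0=|Z\phi| .
\]
By \eqref{eq:crude} and Lemma~\ref{lem:X}, all random variables below have moments of all orders, and
\begin{equation}\label{eq:terminal}
(Y^\alpha\phi)_\sigma=\OO(\eps)\qquad\text{for every }\alpha .
\end{equation}

\step{Step 1. The first energy estimate.}
We claim that
\begin{equation}\label{eq:level0}
[z_0^2]=\OO\big(\min(\kappa,\kappa^2)\big),\qquad[W]=\OO(\kappa).
\end{equation}
Let $J=\int_0^\sigma\Gamma(\phi)_s\,ds\asymp[z_0^2]$. By \eqref{eq:Drules} and \eqref{eq:ito},
\begin{equation}\label{eq:J}
J-[F]=\phi_\sigma-\phi(t_*,v_0)-M^\phi_\sigma,\qquad\la M^\phi\ra_\sigma=2J .
\end{equation}

In case (II), Lemma~\ref{lem:lower} gives $-\phi(t_*,v_0)\le C\kappa$, and $[\eps\rho]=\OO(\kappa)$. By \eqref{eq:Fneg} and the Burkholder--Davis--Gundy inequality,
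\[
\|J+c[W]\|_m\le C\kappa+C\|J\|_m^{1/2}.
\]
Since $\kappa\ge1$, this proves \eqref{eq:level0}.

In case (I), Proposition~\ref{prop:C0} and Lemma~\ref{lem:X} give $\phi^*+[W]+[|F|]=\OO(\eta)$. Then \eqref{eq:J} yields $\|J\|_{2m}\le C\eta+C\|J\|_m^{1/2}$. Formula \eqref{eq:ito} for $\phi^2$ gives
\[
2J\le\phi_\sigma^2+2\phi^*\big([|F|]+J\big)+|M_\sigma^{\phi^2}|,\qquad\la M^{\phi^2}\ra_\sigma\le8(\phi^*)^2J .
\]
Therefore
\[
\|J\|_m\le C\eta^2+C\eta\|J\|_{2m}+C\eta\|J\|_m^{1/2}\le C\eta^2+C\eta\|J\|_m^{1/2}.
\]
So $J=\OO(\eta^2)$, and \eqref{eq:level0} holds in this case too.

\step{Step 2. Commutators.}
Let $n\ge1$ and $x=E^n\phi$, and let $x'$ be the vector of all the other $Y^\alpha\phi$ with $|\alpha|=n$. In this step, $O(\cdot)$ denotes a pointwise bound. By moving the letters $E$ to the right in a word, and by \eqref{eq:frame}, we obtain three rules for words applied to $\phi$:
\begin{enumerate}[(a)]
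\item a word of length at most $j+1$ containing a letter $Z_i$ gives $O(z_j)$, and in particular $|x'|\le Cz_{n-1}$;
\item a word of length at most $n+1$ containing two such letters gives $O(|Zx'|+z_{n-1})$;
\item any nonempty word of length at most $n$ gives $O(\rho z_{n-1})$.
\end{enumerate}

Apply $Y^\alpha$, with $|\alpha|=n$, to \eqref{eq:phi} and compare with \eqref{eq:D}. We claim that
\begin{equation}\label{eq:comm}
\rho^{-\gamma}\DD(Y^\alpha\phi)=-2n\gamma\,\mathbf 1_{\{Y^\alpha=E^n\}}\,x+O\big(|Zx'|+z_{n-1}+\Pi_n\big)+R_\alpha,
\end{equation}
where
\[
\Pi_n=\sum_{\substack{j+l\le n\\ j,l<n}}z_jz_l,\qquad
R_\alpha=\rho^{-\gamma}Y^\alpha\big(\rho^\gamma bE\phi+\rho^\gamma F\big)-bEY^\alpha\phi .
\]
Indeed, the second-order term of $\NN$ leaves an error $O(|Zx'|+z_{n-1})$, by (b). The quadratic term leaves $O(\Pi_n)$ and the term $d_iZ_i\phi$ leaves $O(z_{n-1})$, by (a).

It remains to expand $-2Y^\alpha(\rho^\gamma E\phi)$. The commutator of $Y^\alpha$ with $E$ is covered by (a). If at least two letters fall on $\rho^\gamma$, the word acting on $\phi$ has length between $1$ and $n-1$, so it gives $O(z_{n-1})$. If exactly one letter falls on $\rho^\gamma$, we use
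\[
|Z\rho^\gamma|\le\rho^{\gamma-1},\qquad E\rho^\gamma=\gamma\rho^\gamma(1-\rho^{-2}),
\]
together with (a) and (c). All the resulting terms are $O(\rho^\gamma z_{n-1})$, except for $-2n\gamma\rho^\gamma x$ when $Y^\alpha=E^n$. This proves \eqref{eq:comm}.

For $n\ge2$ we use $b\in\eps S^0$, $F\in\eps S^2$ and (c), which give
\[
|R_\alpha|\le C(\eps\rho z_{n-1}+\eps\rho^2).
\]
For $n=1$ we need the finer bounds \eqref{eq:W}, which give
\[
|R_\alpha|\le C\big(z_0+z_0^2+W+\rho^{-\gamma}|x|\big)+C\,\mathbf 1_{\{Y^\alpha\ne E\}}\,\rho\sqrt{\eps W}.
\]
Here $C\rho^{-\gamma}|x|\le\frac\gamma4|x|+C'z_0$, as one sees by using $|x|\le\rho z_0$ where $\rho$ is bounded.

Define
\[
\begin{aligned}
H_1&=z_0^2+W,&\qquad H_2&=z_0^2+\rho\sqrt{\eps W}\,z_0&\qquad&\text{if }n=1,\\
H_1&=\Pi_n+\eps\rho z_{n-1}+\eps\rho^2,&H_2&=z_{n-1}^2&&\text{if }n\ge2 .
\end{aligned}
\]
From \eqref{eq:comm} and Young's inequality we get
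\begin{align*}
\rho^{-\gamma}x\,\DD x&\le-\tfrac32\gamma x^2+C\big(|Zx'|^2+H_1|x|+H_2\big),\\
\rho^{-\gamma}x'\cdot\DD x'&\le C\big(z_{n-1}(|Zx'|+|x|)+H_1|x'|+H_2\big).
\end{align*}
Let $y=(x,Kx')$, so that $\Gamma(y)\ge cK^2\rho^\gamma|Zx'|^2$. We fix $K$ so large that the term $C|Zx'|^2$ in the first line is at most $\frac14\rho^{-\gamma}\Gamma(y)$. Young's inequality in the second line, together with $|x'|^2\le Cz_{n-1}^2\le CH_2$, then shows that $y$ satisfies \eqref{eq:bsde}.

\step{Step 3. Induction.}
We prove that, for all $n\ge1$,
\begin{equation}\label{eq:leveln}
|Y^\alpha\phi(t_*,v_0)|\le C\kappa_n\quad\text{for }|\alpha|=n,\qquad[z_n^2]=\OO(\kappa_n^2).
\end{equation}
The second bound holds for $n=0$ by \eqref{eq:level0}. By Lemma~\ref{lem:bsde} and \eqref{eq:terminal}, it suffices to check at each step that $[H_1]=\OO(\kappa_n)$ and $[H_2]=\OO(\kappa_n^2)$.

For $n=1$ this follows from \eqref{eq:level0}, since in both cases
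\[
[\rho\sqrt{\eps W}z_0]\le\sqrt\eps\,\rho^*\,[W]^{1/2}[z_0^2]^{1/2}=\OO\Big(\sqrt{\eta\,\kappa\min(\kappa,\kappa^2)}\Big)=\OO(\kappa^2).
\]
For $n\ge2$, the induction hypothesis gives $[H_2]=\OO(\kappa_{n-1}^2)$. With the Cauchy--Schwarz inequality and Lemma~\ref{lem:X}, it also gives
\[
[z_jz_l]=\OO(\kappa_j\kappa_l),\qquad[\eps\rho z_{n-1}]=\OO(\sqrt\eta\,\kappa_{n-1}),\qquad[\eps\rho^2]=\OO(\eta).
\]
For $j+l\le n$ and $j,l<n$, each of the numbers $\kappa_j\kappa_l$, $\sqrt\eta\,\kappa_{n-1}$ and $\eta$ is at most $\kappa_n$. This proves \eqref{eq:leveln}.

\step{Step 4. Conclusion.}
By \eqref{eq:frame}, each $\partial_i$ is a combination of the seven fields with coefficients in $S^{-1}$. Also $|Y^\alpha U|\le C\eps\rho^2$. Hence, for $k\ge1$,
\[
|\nabla^k\psi(t_*,v_0)|\le Cr^{-k}\sum_{1\le|\alpha|\le k}|Y^\alpha\psi(t_*,v_0)|\le Cr^{-k}(\eta+\kappa_k).
\]
For $k=1$ this is at most $C\eps r$, because $\kappa_1\le\eta$. For $k\ge2$ it is at most $C(\eps r^{2-k}+\eps^{k/2})\le C\eps$. Taking $\lambda=\lambda_0$ completes the proof.
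\end{proof}

From here on, subscripts again denote the time variable of \eqref{eq:landau}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Item (i) follows from Theorem~\ref{thm:main} with $\tau=1$ and $k=2$.

For (ii), estimate \eqref{eq:tail} and $T_{\min}\ge c$ give
\[
|f_t/\mu-1|\le|\psi|\max(1,f_t/\mu)\le Ce^{-\lambda_0t}e^{(1/6-c)|v|^2}.
\]
The cube of the last factor is integrable against $\mu$.

For (iii), by Proposition~\ref{prop:L2} with $\tau=1$, it suffices to prove $\|h_t\|\le e^{Ct}\|h_0\|$. Here constants depend only on $\gamma$ and on the bound for the fourth moment in Theorem~\ref{thm:known}(3). Let $m_n=(1+|v|^2/4n)^n$, which increases to $e^{|v|^2/4}$. Then $\nabla\log m_n=pv$, where $0<p\le1/2$ and $p|v|^2\ge\min(|v|^2/4,n)$.

Theorem~\ref{thm:known}(3) justifies the following energy identity for $u=m_nh$, down to $t=0$:
\[
\frac12\frac d{dt}\int u^2=-\int\Gamma(u)+\int\Big(p^2Av\cdot v+p\,(\nabla\cdot A)\cdot v+\frac B2\Big)u^2+\int m_nQ(h,\mu)\,u .
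\]
From $\nabla\cdot a(z)=-2|z|^\gamma z$ and $\big||v-w|^\gamma-|v|^\gamma\big|\le|w|^\gamma$ we get
\[
Av\cdot v\le3|v|^{2+\gamma}+C\rho^2,\qquad(\nabla\cdot A)\cdot v\le-2|v|^{2+\gamma}+C\rho^2,\qquad B\le C\rho^\gamma .
\]
The coefficient of $u^2$ is thus at most $p(-\frac12|v|^{2+\gamma}+C\rho^2)+C\rho^\gamma$, which is bounded above uniformly for large $n$. Moreover $\|m_nQ(h,\mu)\|_{L^2}\le C\|h\|_{L^1(\rho^3)}\le C\|u\|_{L^2}$. We apply Gronwall's lemma and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $R=Q(h,h)$.

\step{Step 1. The decay is at most exponential.}
By weak continuity at $t=0$, there is $\tau>0$ with $h_\tau\ne0$. As long as $h\ne0$, the quotient $\Lambda=\la-\LL h,h\ra/\|h\|^2$ satisfies
\[
\Lambda'=-2\,\frac{\|(\LL+\Lambda)h\|^2+\la(\LL+\Lambda)h,R\ra}{\|h\|^2}\le\frac{\|R\|^2}{2\|h\|^2}\le Ce^{-2\nu\lambda_0t},
\]
by Proposition~\ref{prop:L2}. So $\Lambda$ is bounded, and $\frac d{dt}\log\|h\|\ge-\Lambda-C$ is bounded below. Hence $h_t$ does not vanish for $t\ge\tau$, and
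\[
\lambda:=\sup\big\{\lambda':\|h_t\|=O(e^{-\lambda't})\text{ as }t\to\infty\big\}\in[\lambda_0,\infty).
\]

\step{Step 2. The leading term.}
Choose $\lambda'\in(\lambda,(1+\nu)\lambda)$ such that $-\LL$ has no eigenvalue in $(\lambda,\lambda']$. Then $\|R_t\|=O(e^{-\lambda't})$. We apply Duhamel's formula on each eigenspace of $-\LL$ with eigenvalue $\lambda_j\le\lambda$, and on the orthogonal complement of their sum. This gives
\[
\Big\|h_t-\sum_{\lambda_j\le\lambda}e^{-\lambda_jt}\varphi_j\Big\|=O(e^{-\lambda't}),\qquad\LL\varphi_j=-\lambda_j\varphi_j .
\]
By the definition of $\lambda$, the terms with $\lambda_j<\lambda$ vanish and the sum is not zero. So $\lambda$ is an eigenvalue and $e^{\lambda t}h_t\to\varphi\ne0$. In particular $\|h_t\|_{L^1}\asymp e^{-\lambda t}$.

Now \eqref{eq:lambda} holds with this $\lambda$, so the proof of Theorem~\ref{thm:main} gives \eqref{eq:main} with the rate $\lambda$. Moreover $e^{\lambda t}\psi\to\varphi/\mu$ in $L^2_{loc}$. The limit is not affine, because $\varphi\notin\ker\LL$. Hence $\liminf_{t\to\infty}e^{\lambda t}\|\nabla^2\psi\|_{L^\infty}>0$.

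\step{Step 3. The rate $\lambda_0$ is attained.}
Let $\LL\varphi=-\lambda_0\varphi$ with $\varphi\ne0$. Choose $g\in C_c^\infty$ orthogonal to $\ker\LL$, with $\la g,\varphi\ra=1$. For small $\delta>0$, the datum $f_0=\mu+\delta g$ is positive and satisfies \eqref{eq:f0}. By Corollary~\ref{cor:main}(iii), $\|h_t\|\le C\delta e^{-\lambda_0t}$ for all $t\ge0$.

For $\zeta\in C_c^\infty$, the weak formulation then gives
\[
|\la h_\tau-h_0,\varphi\ra|\le C\delta\|\varphi-\zeta\|+C(\zeta)\,\delta\tau .
\]
Choosing first $\zeta$ and then $\tau$, independently of $\delta$, we obtain $\la h_\tau,\varphi\ra\ge\delta/2$. By Proposition~\ref{prop:L2},
\[
\lim_{t\to\infty}e^{\lambda_0t}\la h_t,\varphi\ra=e^{\lambda_0\tau}\la h_\tau,\varphi\ra+\int_\tau^\infty e^{\lambda_0t}\la R_t,\varphi\ra\,dt\ge\frac\delta2-C\delta^{1+\nu}.
\]
This is positive for small $\delta$, and then $\lambda=\lambda_0$.
\end{proof}

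\begin{rem}\label{rem:sharp}
By \eqref{eq:tail}, for each $t>0$,
\[
\lim_{|v|\to\infty}\frac{\psi(t,v)}{|v|^2}=\frac{1-T_{\min}(t)}{2\,(3-T_{\min}(t))}.
\]
The tensor $T$ is continuous at $t=0$, by weak continuity and conservation of energy. If $T(0)\ne I$, the limit is therefore positive for small $t$. So for $k=0,1,2$ the weight in \eqref{eq:main} cannot be replaced by any function that is $o(\la v\ra^{2-k})$.

If $p>3$ and $T_{\min}(0)$ is small enough, the same formula gives $\int(f_t/\mu)^p\mu=\infty$ for small $t>0$. This happens even for some $f_0\in C_c^\infty$.
\end{rem}

\end{document}
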